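\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\single}[1]{\overline{V}_{\!#1}}
\newcommand{\inval}{\operatorname{in}}
\newcommand{\outval}{\operatorname{out}}

\title{Almost Stable Matchings \\ in Deterministic Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{CC26} have shown that a network of women and men who share a few random bits can find a matching that is blocked, in expectation, by at most an $\eps$ fraction of the acceptable pairs, in a number of rounds that depends on $\eps$ alone. They leave open the optimal round complexity of \emph{deterministic} algorithms for this task. For $n$ participants and fixed $\eps$, the best known bound is $\log^2 n$, up to lower-order factors.

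We answer this question in the LOCAL model: for every sufficiently small fixed $\eps$, the deterministic complexity is $\Theta(\log n)$. More generally, we give a deterministic algorithm that runs in $O\bigl(\eps^{-2}+\eps^{-1}\log^2(2/\eps)\log n\bigr)$ rounds on every market, and show that $\Omega(\eps^{-1}\log n)$ rounds are necessary. For $\eps\ge 1/\log n$, these bounds differ by a factor of $O(\log^2(2/\eps))$. The algorithm never partitions the network into small clusters. It solves all small neighborhoods at once, overlaps notwithstanding, and takes the \emph{union} of their solutions.
\end{abstract}

\noindent\textbf{Keywords}: Matching; Stability; Deferred Acceptance; Distributed Algorithms; Derandomization

\section{Introduction}

The algorithm of \citet{GS62} for finding a stable matching between a set of women $W$ and a set of men $M$ needs no central authority: men propose, women reject, and each participant talks only to her or his potential partners. It may, however, take a long time. A single rejection can set off a chain of rejections that crosses the entire market, and \citet{FKPS10} have shown that no distributed algorithm can avoid this, as finding a stable matching among $n$ participants requires $\Omega(n)$ rounds of communication. This has led to the study of matchings that are stable up to a small fraction of the pairs.

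\begin{defn}[Almost Stability]
Let $E$ be the set of mutually acceptable pairs. A pair in $E$ \emph{blocks} a matching if each of its members is either unmatched or prefers the other to her or his partner. A matching is \emph{$(1-\eps)$-stable} if at most $\eps|E|$ pairs block it.
\end{defn}

When all preference lists have length at most $\Delta$, \citet{FKPS10} obtain a $(1-\eps)$-stable matching by stopping the Gale-Shapley algorithm after $O(\Delta^2/\eps)$ rounds. Lists of arbitrary lengths are harder to handle, since a handful of participants with long lists may account for most of $E$. \citet{OR15} have given a deterministic algorithm for this case. It goes through $\Theta(\log n)$ ranges of list lengths one after the other, and computes $O(\eps^{-3})$ maximal matchings for each range. With the recent maximal matching algorithm of \citet{BLS26}, it takes $O\bigl(\eps^{-3}\log^2 n\,(\log\log n)^2\bigr)$ rounds.

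\citet{CC26} have shown that randomness helps considerably. If all participants can agree on a random time at which to stop, then $O(\eps^{-4}\log(1/\eps))$ rounds suffice. If they only have private coins, then another $O(\eps^{-1}\log n)$ rounds suffice to split the market at random into clusters, within each of which they can agree. \citeauthor{CC26} prove a lower bound of $\Omega(1/\eps)$, and ask (in their Section~7) for the optimal complexity of deterministic algorithms.

In Section~\ref{sec:main}, we answer this question in the LOCAL model. For fixed $\eps$, our results read as follows.

\begin{thm}[Weaker version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:intro}
For every sufficiently small fixed $\eps>0$,
\begin{enumerate}
\item a $(1-\eps)$-stable matching can be found deterministically in $O(\log n)$ rounds, regardless of the lengths of the preference lists;
\item every deterministic algorithm that finds a $(1-\eps)$-stable matching requires $\Omega(\log n)$ rounds.
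\end{enumerate}
\end{thm}

Thus, for fixed $\eps$, a deterministic algorithm can use as few rounds as the private-coin algorithm of \citeauthor{CC26}, while no deterministic algorithm can match their shared-coin algorithm. Our bounds also determine the dependence on $\eps$ up to a factor of $O(\log^2(2/\eps))$, for all small $\eps\ge1/\log n$.

The obvious way to derandomize the algorithm of \citeauthor{CC26} is to compute its clusters deterministically, but the known deterministic clustering routines spend about $\log^2 n$ rounds themselves \citep[see][]{GG24}. In our proof, clusters appear only in the analysis. The algorithm solves many overlapping local problems and unites their solutions, and we show that the union is at least as good as what a good clustering would have achieved. We use this principle twice: once for sets of proposals, in order to turn a fractional matching into an integral one, and once for cuts, in order to agree on when to stop.

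The second use does not depend on the Gale-Shapley algorithm. In Section~\ref{sec:select}, we show that given any short list of matchings, the participants can deterministically assemble a single matching that is nearly as stable as the average matching on the list (see Theorem~\ref{thm:select}). Full proofs are given in the appendix.

\section{Additional Related Work}

The number of blocking pairs as a measure of instability is discussed by \citet{EH08}. \citet{KP09} prove polynomial lower bounds for exact stability with messages of bounded size, even in networks of small diameter. Fractional versions of stable matching with capacities on the pairs are studied by \citet{BB02}. Our first step runs deferred acceptance in such a market. Its capacities play the role of the quantiles of \citet{OR15}, and the idea of averaging over the stopping time is that of \citet{CC26}.

The outcome of the Gale-Shapley algorithm does not depend on the order of the proposals \citep{MW71,DF81}, and stable matchings form a lattice \citep[where this is credited to Conway]{Knuth76}. Our observation that separate runs can be united is a close relative of both facts. Letting a rejected man go through his list again with a higher priority, in order to enlarge the matching, is a device of \citet{Kiraly11} and \citet{Kavitha14}. Logarithmic-time deterministic approximation of maximum matchings is the subject of a recent preprint \citep{LogMatching26}. We need a version with vertex weights, for which we give a direct proof. That proof also uses the exchange argument of \citet{MD58} and the technique of breaking paths at light edges \citep[see, e.g.,][]{CHW08}.

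Comparing minimizers of a submodular function over different subsets is classical \citep{Topkis78}, and underlies partial optimality arguments for labeling problems \citep{Kovtun03}. Resolving disagreements between neighbors one bit at a time is reminiscent of the clustering algorithm of \citet{RG20}. We process the bits of a stopping time rather than those of an identifier, and there are far fewer of them.

Our lower bound uses thickened copies of the paths of \citet{FKPS10}. Like the lower bound of \citet{GoosS14} for vertex cover, it changes the input on an expander one small piece at a time until the algorithm is caught between two answers. We need this to happen in logarithmically many places simultaneously, which we arrange using Brouwer's fixed point theorem.

\section{Model and Preliminaries}

\begin{defn}[Market]
A \emph{market} is a bipartite graph $(V,E)$ with sides $W$ and $M$, along with a strict order of preference for each participant $v\in V$ over the $\deg(v)$ neighbors of $v$. For a matching $\mu\subseteq E$, we denote the set of unmatched participants by $\single{\mu}$ and the number of blocking pairs by $\bp(\mu)$.
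\end{defn}

\begin{defn}[The LOCAL Model \citep{Linial92}]
Each participant initially knows $\eps$, an upper bound $n$ on $|V|$, and her or his own side, preference list, and unique $O(\log n)$-bit identifier. In each \emph{round}, each participant sends an arbitrary message to each neighbor. Local computation is free. At the end, each participant outputs her or his partner, if any.
\end{defn}

The output of a participant after $r$ rounds thus depends only on the inputs within distance $r$. As messages are unbounded, any number of algorithms can run in parallel.

For a function $\omega$ on vertices or on edges, we write $\omega(S)=\sum_{s\in S}\omega(s)$. We denote the set of edges with exactly one endpoint in $S$ by $\partial S$. A \emph{fractional matching} is a nonnegative function $x$ on the edges such that $x(v):=\sum_{e\ni v}x_e\le1$ for every $v$. In a bipartite graph, every fractional matching is a convex combination of matchings. We use two further known results.

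\begin{thm}[\citet{CV86,Linial92}]\label{thm:mis}
In a graph of maximum degree $2$, a maximal independent set can be found deterministically in $O(\log^* n)$ rounds.
\end{thm}

\begin{thm}[\citet{MSS18}]\label{thm:expander}
For every $b\ge3$ and every $s$, there is a $b$-regular bipartite multigraph with $s$ vertices on each side, such that all singular values of its biadjacency matrix, except for the largest, are at most $2\sqrt{b-1}$.
\end{thm}

\section{Deterministic Algorithms}\label{sec:main}

Two obstacles arise when the Gale-Shapley algorithm is stopped early in a market with long lists. By a \emph{step} of this algorithm we mean one batch of proposals followed by one batch of rejections.

\begin{ex}[Crowding]\label{ex:crowd}
Consider $\Delta$ women and $\Delta$ men with complete lists, where all men have the same list. After $T<\Delta$ steps, only $T$ women have received proposals, and at least $(\Delta-T)^2$ of the $\Delta^2$ pairs are blocking.
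\end{ex}

\begin{ex}[No fixed stopping time is safe]\label{ex:late}
Consider men $m_0,\ldots,m_T$ and women $w_1,\ldots,w_T$, where $w_i$ ranks $m_{i-1}$ first and $m_i$ second. The list of $m_0$ is $(w_1)$, and for $0<i<T$ the list of $m_i$ is $(w_i,w_{i+1})$. The list of $m_T$ starts with $w_T$, followed by $\Delta$ further women who accept only him. In step $i$, the man $m_i$ is rejected. If we stop after step $T$, then $\Delta$ of the $\Delta+2T$ pairs are blocking.
\end{ex}

Private coins overcome the first obstacle, as they spread the proposals out, and shared coins overcome the second. Our main result shows that a logarithmic number of rounds can replace both.

\begin{thm}[Deterministic Almost Stability]\label{thm:upper}
For every $\eps\in(0,1)$, there is a deterministic algorithm that finds a $(1-\eps)$-stable matching in every market within
\[
O\!\left(\frac1{\eps^2}+\frac{\log^2(2/\eps)}{\eps}\cdot\log n\right)
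\]
rounds.
\end{thm}

We now show that the product of $1/\eps$ and $\log n$ cannot be avoided.

\begin{thm}[Tightness of Theorem~\ref{thm:upper}]\label{thm:lower}
There is a constant $\eps_0>0$ such that for $n^{-1/2}\le\eps\le\eps_0$, every deterministic algorithm that finds a $(1-\eps)$-stable matching in every market with $n$ participants requires $\Omega(\eps^{-1}\log n)$ rounds.
\end{thm}

\begin{cor}\label{cor:tight}
For $1/\log n\le\eps\le\eps_0$, the deterministic round complexity of finding a $(1-\eps)$-stable matching is at least $\Omega(\eps^{-1}\log n)$ and at most $O(\eps^{-1}\log^2(1/\eps)\log n)$.
\end{cor}

\begin{remark}
Regarding the scope of these results,
\begin{enumerate}
\item We do not know whether the factor $\log^2(2/\eps)$ is necessary, nor whether the term $\eps^{-2}$ is. The latter matters only when $\eps<1/\log n$.
\item The algorithm uses large messages and exponential local computation. The lower bound holds a fortiori when messages are limited to $O(\log n)$ bits (the CONGEST model), but we leave a matching upper bound in that model open.
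\end{enumerate}
\end{remark}

\subsection{Proof Outline of Theorem~\ref{thm:upper}}

To deal with Example~\ref{ex:crowd}, we let each man divide himself among women, offering each at most about $1/(\eps\deg(m))$ of himself. He can then offer only $O(1/\eps)$ in total, so at an average step among the first $R=\Theta(\eps^{-2})$, only $O(\eps)$ of him is waiting to be offered. We keep all $R$ intermediate fractional matchings. Each of them marks a set of participants, such that any matching within its support that misses few marked participants, counted by their degrees, is almost stable (see Lemma~\ref{lem:frac}).

We next find such a matching, for all $R$ steps in parallel. To cover most of a set $U$, we run a proposal process separately for every subset of $U$ of small diameter, and let each recipient keep the best offer that she has received in any of these runs. No proposer is kept twice, since an offer that was rejected in one run is also beaten in the union of all runs. Furthermore, whoever receives an offer in some run ends up matched. The result is therefore at least as large as what we would have obtained from any partition of $U$ into small, well-separated clusters (see Lemma~\ref{lem:cover}). We do this for all degree thresholds in parallel, and merge the results along alternating paths (see Lemmas~\ref{lem:merge} and~\ref{lem:round}).

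We now have $R$ matchings that are almost stable on average. By Example~\ref{ex:late}, no particular one of them can be trusted. Different parts of the market may choose different matchings, but the borders between these parts must be small. The participants therefore choose the index of their matching one bit at a time. Choosing one bit is a minimum cut problem. Every ball of radius $O(\eps^{-1}\log R\log n)$ solves it for itself, and a participant chooses $1$ if \emph{any} ball asks her or him to. Submodularity guarantees that this union is nearly as good as letting each cluster of a good partition choose its better bit (see Lemma~\ref{lem:cut}).

\section{Choosing Among Matchings}\label{sec:select}

The last step of the outline applies to arbitrary matchings.

\begin{thm}[Selection]\label{thm:select}
Let $\mu_1,\ldots,\mu_R$ be matchings in a market, where $R=2^L$ with $L\ge1$, and assume that each participant knows her or his partner in each of them. For every $\eps\in(0,1)$, a matching $\mu$ with
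\[
\bp(\mu)\le\frac1R\sum_{t=1}^R\bp(\mu_t)+\eps|E|
\]
can be found deterministically in $O(\eps^{-1}L^2\log n)$ rounds.
\end{thm}

Running an algorithm in parallel for all values of its seed, we obtain a bound on how much shared randomness can help.

\begin{cor}
Assume that a $T$-round algorithm uses $L$ shared random bits and no other randomness, and outputs a matching with at most $\eps|E|$ blocking pairs in expectation. Then a $(1-2\eps)$-stable matching can be found deterministically in $T+O(\eps^{-1}L^2\log n)$ rounds.
\end{cor}

This corollary does not apply directly to the algorithm of \citet{CC26}, which also uses private coins. This is the reason for the first two steps of the outline.

\begin{thebibliography}{99}

\bibitem[arXiv:2612.31829(2026)]{LogMatching26}
Logarithmic-time deterministic distributed maximum matching approximation. Preprint, arXiv:2612.31829, 2026.

\bibitem[Awerbuch(1985)]{Awerbuch85}
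B.~Awerbuch. Complexity of network synchronization. \emph{Journal of the ACM}, 32(4):804--823, 1985.

\bibitem[Ba{\"\i}ou and Balinski(2002)]{BB02}
M.~Ba{\"\i}ou and M.~Balinski. The stable allocation (or ordinal transportation) problem. \emph{Mathematics of Operations Research}, 27(3):485--503, 2002.

\bibitem[Brandt et~al.(2026)]{BLS26}
S.~Brandt, R.~Latypov, and P.~Schneider. Deterministic distributed maximal matching in nearly-logarithmic time. Preprint, arXiv:2612.43798, 2026.

\bibitem[Chang and Chatterjee(2026)]{CC26}
Y.-J. Chang and K.~Chatterjee. A few shared random bits suffice for constant-round almost stable matching. Preprint, arXiv:2608.24102, 2026.

\bibitem[Cole and Vishkin(1986)]{CV86}
R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1):32--53, 1986.

\bibitem[Czygrinow et~al.(2008)]{CHW08}
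A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{Proceedings of DISC}, 2008.

\bibitem[Dubins and Freedman(1981)]{DF81}
L.~E. Dubins and D.~A. Freedman. Machiavelli and the Gale-Shapley algorithm. \emph{American Mathematical Monthly}, 88(7):485--494, 1981.

\bibitem[Eriksson and H\"aggstr\"om(2008)]{EH08}
K.~Eriksson and O.~H\"aggstr\"om. Instability of matchings in decentralized markets with various preference structures. \emph{International Journal of Game Theory}, 36:409--420, 2008.

\bibitem[Flor\'een et~al.(2010)]{FKPS10}
P.~Flor\'een, P.~Kaski, V.~Polishchuk, and J.~Suomela. Almost stable matchings by truncating the Gale-Shapley algorithm. \emph{Algorithmica}, 58(1):102--118, 2010.

\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

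\bibitem[Ghaffari and Grunau(2024)]{GG24}
M.~Ghaffari and C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. In \emph{Proceedings of FOCS}, 2024.

\bibitem[G\"o\"os and Suomela(2014)]{GoosS14}
M.~G\"o\"os and J.~Suomela. No sublogarithmic-time approximation scheme for bipartite vertex cover. \emph{Distributed Computing}, 27(6):435--443, 2014.

\bibitem[Kavitha(2014)]{Kavitha14}
T.~Kavitha. A size-popularity tradeoff in the stable marriage problem. \emph{SIAM Journal on Computing}, 43(1):52--71, 2014.

\bibitem[Kipnis and Patt-Shamir(2009)]{KP09}
A.~Kipnis and B.~Patt-Shamir. A note on distributed stable matching. In \emph{Proceedings of ICDCS}, 2009.

\bibitem[Kir\'aly(2011)]{Kiraly11}
Z.~Kir\'aly. Better and simpler approximation algorithms for the stable marriage problem. \emph{Algorithmica}, 60(1):3--20, 2011.

\bibitem[Knuth(1976)]{Knuth76}
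D.~E. Knuth. \emph{Mariages Stables}. Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[Kovtun(2003)]{Kovtun03}
I.~Kovtun. Partial optimal labeling search for a NP-hard subclass of (max,+) problems. In \emph{Proceedings of the DAGM Symposium}, 2003.

\bibitem[Linial(1992)]{Linial92}
N.~Linial. Locality in distributed graph algorithms. \emph{SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem[Marcus et~al.(2018)]{MSS18}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families IV: Bipartite Ramanujan graphs of all sizes. \emph{SIAM Journal on Computing}, 47(6):2488--2509, 2018.

\bibitem[McVitie and Wilson(1971)]{MW71}
D.~G. McVitie and L.~B. Wilson. The stable marriage problem. \emph{Communications of the ACM}, 14(7):486--490, 1971.

\bibitem[Mendelsohn and Dulmage(1958)]{MD58}
N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canadian Journal of Mathematics}, 10:230--241, 1958.

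\bibitem[Ostrovsky and Rosenbaum(2015)]{OR15}
R.~Ostrovsky and W.~Rosenbaum. Fast distributed almost stable matchings. In \emph{Proceedings of PODC}, 2015.

\bibitem[Rozho\v{n} and Ghaffari(2020)]{RG20}
V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{Proceedings of STOC}, 2020.

\bibitem[Topkis(1978)]{Topkis78}
D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research}, 26(2):305--321, 1978.

\end{thebibliography}

\appendix
\section{Proofs}

All algorithms below are deterministic. We begin with the standard ball-growing lemma \citep[cf.][]{Awerbuch85}. The partitions that it provides are used only in the analysis.

\begin{lemma}\label{lem:balls}
Let $\eta\in(0,1]$ and $\rho=\lceil2\eta^{-1}\ln(n+1)\rceil$. Consider a graph with $s\le n$ vertices, and call a set \emph{small} if it is contained in a ball of radius $\rho$.
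\begin{enumerate}
\item After deleting at most $\eta s$ vertices, the rest can be partitioned into small sets with no edges between them.
\item Given nonnegative edge weights of total $Z$, the vertices can be partitioned into small sets so that the edges between different sets have total weight at most $2\eta Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly grow a ball in the remaining graph, and remove it. For Part~1, stop growing when the next sphere has at most $\eta$ times as many vertices as the ball, and delete this sphere. For Part~2, we may assume $Z>0$. Stop when the edges leaving the ball weigh at most $\eta(Y+Z/n)$, where $Y$ is the weight inside the ball. Each growth step multiplies the size of the ball (respectively, $Y+Z/n$) by at least $1+\eta$, so there are at most $\log_{1+\eta}(n+1)\le\rho$ such steps. Summing the stopping conditions over all balls gives the stated bounds.
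\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:frac}
Let $k,R\in\mathbb{N}$. In $O(R)$ rounds, one can compute for each $t\in\{1,\ldots,R\}$ a fractional matching $x^t$ and weights $\omega_t(v)\in\{0,\deg(v)\}$ such that both of the following hold.
\begin{enumerate}
\item Every matching $\mu$ in the support of $x^t$ satisfies $\bp(\mu)\le|E|/k+\omega_t(\single{\mu})$.
\item $\sum_{t=1}^R\sum_{v}\omega_t(v)\bigl(1-x^t(v)\bigr)\le k|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We ignore isolated participants. For a man $m$, let $\gamma_m=\min\{1,k/\deg(m)\}$. Each edge $e=(m,w)$ carries an amount $p_e\in[0,\gamma_m]$, initially $0$, that $m$ has offered to $w$ so far. Each woman holds the best unit of what she has been offered. That is,
\[
x_e=\min\Bigl\{p_e,\ \max\Bigl\{0,\ 1-\sum_{e'\succ_w e}p_{e'}\Bigr\}\Bigr\}.
\]
Define
\[
f_m=\min\Bigl\{1-x(m),\ \sum_{e\ni m}(\gamma_m-p_e)\Bigr\}.
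\]
In each step, each man $m$ increases his offers by a total of $f_m$, filling his edges up to $\gamma_m$ in his order of preference, and the women then update $x$. A step takes two rounds. Clearly $x(w)\le1$. Since $x_e$ increases in a step by at most as much as $p_e$ does, the inequality $x(m)\le1$ is maintained as well.

Let $x^t$ and $f^t_m$ be the values after $t$ steps. We call a woman \emph{marked} at time $t$ if $x^t(w)=1$, and a man \emph{marked} if $f^t_m=1-x^t(m)$. Set $\omega_t(v)=\deg(v)$ for marked $v$, and $\omega_t(v)=0$ otherwise. The total amount that $m$ can ever offer is $\gamma_m\deg(m)\le k$, so $\sum_t f^t_m\le k$. The sum in Part~2 is at most $\sum_m\deg(m)\sum_tf_m^t\le k|E|$, as required.

For Part~1, fix $t$ and $\mu$, and omit $t$ from the notation. At most $\omega(\single{\mu})$ edges touch a marked participant who is unmatched. Call any other blocking edge \emph{residual}, and let $e=(m,w)$ be residual. If $x_e<p_e$, then $w$ is marked, and so she is matched. Moreover, $x$ vanishes on all edges that she ranks below $e$, and so $e$ does not block $\mu$. Therefore $x_e=p_e$.

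We claim that each man $m$ has fewer than $1/\gamma_m$ residual edges. Let $j$ be their number. If $m$ is not marked, then $\sum_{e\ni m}(\gamma_m-p_e)<1-x(m)$. Each residual edge satisfies $\gamma_m=x_e+(\gamma_m-p_e)$, so $j\gamma_m<1$. If $m$ is marked and $j>0$, then he is matched along an edge $e^*$ with $p_{e^*}\ge x_{e^*}>0$. He prefers each residual edge $e$ to $e^*$, and so he has filled it, i.e., $x_e=p_e=\gamma_m$. Hence $j\gamma_m\le1-x_{e^*}<1$. This proves the claim.

Thus $j=0$ if $\gamma_m=1$, and $j<\deg(m)/k$ otherwise. Summing over all men completes the proof.
\end{proof}

We now turn to rounding. In the next three lemmas, $H$ is a subgraph of the market, the participants' preferences play no role, and $\eta\in(0,1]$. For a set $U$ contained in one side of $H$, we denote by $\nu(U)$ the largest number of members of $U$ that a matching of $H$ covers.

\begin{lemma}\label{lem:cover}
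Let $U$ be contained in one side of $H$. A matching of $H$ that covers at least $\nu(U)-\eta|U|$ members of $U$ can be found in $O(\eta^{-1}\log n)$ rounds.
\end{lemma}

\begin{proof}
For $X\subseteq U$, define the \emph{run on $X$} as follows. Each $u\in X$ has a list of \emph{offers}. It consists of a level-$1$ offer to each of his neighbors, then a level-$2$ offer to each of his neighbors, and so on up to level $n$. Each recipient prefers offers of higher level. All ties, on both sides, are broken by identifiers. As long as some $u\in X$ has no offer held and has not exhausted his list, the first such $u$ makes his next offer, and its recipient holds only the best offer that she has received so far.

We claim that this run ends with $\nu(X)$ recipients holding offers. Otherwise, there is an augmenting path $u_0,z_1,u_1,\ldots,u_{s-1},z_s$ with $s\le n$, in which $u_0\in X$ has no offer held, $z_i$ holds an offer of $u_i$ for $0<i<s$, and $z_s$ holds none. As $u_0$ has exhausted his list, $z_1$ holds an offer of level $n$. If $z_i$ holds an offer of $u_i$ of level $j\ge2$, then $u_i$ has made all his offers of level $j-1$, and so $z_{i+1}$ holds an offer of level at least $j-1$. Hence $z_s$ holds an offer of level at least $n-s+1\ge1$, a contradiction.

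Let $\rho$ be as in Lemma~\ref{lem:balls}. Let $\mathcal O$ be the set of all offers that are made in the run on at least one set $X\subseteq U$ contained in a ball of radius $2\rho$ in $H$. The algorithm lets each recipient keep her best offer in $\mathcal O$. She can compute this offer in $O(\rho)$ rounds, by simulating the runs on all such sets that contain a neighbor of hers.

No $u\in U$ has two offers kept. Indeed, let $o,o'\in\mathcal O$ be offers of $u$, with $o$ preceding $o'$ on his list. In a run in which $o'$ is made, $o$ has already been rejected in favor of a better offer to the same recipient. That offer is in $\mathcal O$, so $o$ is not kept. The kept offers therefore form a matching, and this matching covers every recipient of an offer in $\mathcal O$.

Apply Part~1 of Lemma~\ref{lem:balls} to the graph on $U$ in which two vertices are adjacent if they have a common neighbor in $H$. We obtain sets $X_1,X_2,\ldots$ that contain all but $\eta|U|$ members of $U$, have pairwise disjoint neighborhoods in $H$, and each lie in a ball of radius $2\rho$ in $H$. The run on $X_j$ makes offers to at least $\nu(X_j)$ neighbors of $X_j$. The matching thus has at least $\sum_j\nu(X_j)\ge\nu(U)-\eta|U|$ edges.
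\end{proof}

\begin{lemma}\label{lem:merge}
Let $A$ and $B$ be matchings of $H$, let $\psi$ be nonnegative vertex weights, and let $\kappa$ be a power of $2$. In $O(\kappa\log^*n)$ rounds, one can find a matching $\mu\subseteq A\cup B$ such that $\psi(\single{\mu})\le\psi(\single{C})+2\psi(V)/\kappa$ for every matching $C\subseteq A\cup B$.
\end{lemma}

\begin{proof}
The components of $A\cup B$ are paths and cycles, and we measure distances within them. Let $S_0=V$, and let $S_{j+1}$ be a maximal subset of $S_j$ whose members are at pairwise distance at least $2^{j+1}$. Each member of $S_j$ is closer than this to at most two others, so by Theorem~\ref{thm:mis}, $S_{j+1}$ can be found in $O(2^j\log^*n)$ rounds. The members of $S=S_{\log_2\kappa}$ are at pairwise distance at least $\kappa$, and every vertex is within distance $2\kappa$ of $S$.

Give each edge $(u,v)$ the weight $\psi(u)+\psi(v)$. The total weight is at most $2\psi(V)$. Delete a lightest edge from each stretch between two distinct consecutive members of $S$. Each stretch has at least $\kappa$ edges, so the deleted edges weigh at most $2\psi(V)/\kappa$. The remaining components have $O(\kappa)$ edges each, and we let $\mu$ consist of a maximum-weight matching in each of them. Comparing $\mu$ with the undeleted part of $C$ gives the lemma.
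\end{proof}

\begin{lemma}\label{lem:round}
Let $\omega:V\to\{0,\ldots,n\}$. In $O(\eta^{-1}\log n)$ rounds, one can find a matching $\mu$ of $H$ such that for every fractional matching $x$ of $H$,
\[
\omega(\single{\mu})\le2\sum_v\omega(v)\bigl(1-x(v)\bigr)+6\eta\,\omega(V).
\]
\end{lemma}

\begin{proof}
An \emph{index} is a pair $(\sigma,i)$ with $\sigma\in\{W,M\}$ and $0\le i\le\log_2n$. Let $U_{\sigma,i}=\{v\in\sigma:\omega(v)\ge2^i\}$. For a set $I$ of indices, define
\[
\psi_I(v)=\sum_{(\sigma,i)\in I}2^i\cdot\mathbf 1[v\in U_{\sigma,i}].
\]
We write $\psi$ for $\psi_I$ when $I$ contains all indices, and note that $\omega\le\psi\le2\omega$.

We first observe that for any matchings $A$ and $B$, the union $A\cup B$ contains a matching $C$ that covers at least as many members of each $U_{\sigma,i}$ as $A$ does, and at least as many as $B$ does. We choose $C$ in each component separately. In a cycle, or in a path with an odd number of edges, one of $A$ and $B$ covers all vertices, and we take it. In a path with an even number of edges, both ends are on the same side, and each of $A$ and $B$ misses exactly one end and nothing else. Here we take the matching that misses the end with the smaller $\omega$. Consequently, for disjoint sets $I$ and $J$ of indices,
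\begin{equation}\label{eq:exchange}
\psi_{I\cup J}(\single{C})\le\psi_I(\single{A})+\psi_J(\single{B}).
\end{equation}

Arrange the indices as the leaves of a binary tree of depth $h=O(\log\log n)$, and identify each node with the set $I$ of leaves below it. We compute a matching $\mu_I$ for each node, and call $\psi_I(\single{\mu_I})$ its \emph{loss}. For all leaves in parallel, apply Lemma~\ref{lem:cover} to $U_{\sigma,i}$. Since $x$ is a convex combination of matchings, $\nu(U)\ge\sum_{v\in U}x(v)$ for each such set $U$. The losses of the leaves thus sum to at most $\sum_v\psi(v)(1-x(v))+\eta\,\psi(V)$.

Let $\kappa$ be the least power of $2$ that is at least $h/\eta$. At each internal node $I$, apply Lemma~\ref{lem:merge} with the weights $\psi_I$ to the matchings of its two children. By \eqref{eq:exchange}, the loss of $I$ exceeds the sum of the losses of its children by at most $2\psi_I(V)/\kappa$. The nodes at each depth are disjoint sets of indices, so these excesses sum to at most $2h\psi(V)/\kappa\le2\eta\,\psi(V)$. The matching $\mu$ at the root therefore satisfies
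\[
\omega(\single{\mu})\le\psi(\single{\mu})\le\sum_v\psi(v)\bigl(1-x(v)\bigr)+3\eta\,\psi(V),
\]
which gives the stated bound. The merges take $O(h\kappa\log^*n)=O(\eta^{-1}\log n)$ rounds in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lceil4/\eps\rceil$, and let $R$ be the least power of $2$ that is at least $8k/\eps$. Apply Lemma~\ref{lem:frac}. Then, for all $t$ in parallel, apply Lemma~\ref{lem:round} with $\eta=\eps/48$ to the support of $x^t$ and the weights $\omega_t$, obtaining a matching $\mu_t$. As $\omega_t(V)\le2|E|$, we have
\[
\frac1R\sum_{t=1}^R\bp(\mu_t)\le\frac{|E|}{k}+\frac{2k|E|}{R}+12\eta|E|\le\frac34\eps|E|.
\]
Finally, apply Theorem~\ref{thm:select} (proved in Section~\ref{app:select}) with $\eps/4$ in place of $\eps$. The result is $(1-\eps)$-stable. The three steps take $O(\eps^{-2})$, $O(\eps^{-1}\log n)$ and $O(\eps^{-1}\log^2(2/\eps)\log n)$ rounds, respectively.
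\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We build a market that relays one bit through $D=\Theta(\log n)$ stages, each of length $\ell=\Theta(1/\eps)$. Each stage restores the bit by a majority vote. An algorithm that cannot see across all stages must lose the bit somewhere, and it pays for this in proportion to the number of edges of the stages in which it does so. We tune these numbers so that the payment is always large.

Throughout this proof, $b=10^4$, $a=50b$ and $G=2^{6D}$, and $g$ ranges over the powers of $2$ between $1$ and $G$. The symbols $c_i$ and $C_i$ denote positive absolute constants.

\begin{lemma}\label{lem:mixer}
There is a constant $C_1$ with the following property. For every $g$ and all sets $P$ and $Q$ of sizes between $G$ and $aG$, there is a bipartite graph on $P$ and $Q$ with at most $C_1gG$ edges, in which any $P'\subseteq P$ and $Q'\subseteq Q$ of size at least $G/100$ span at least $gG/C_1$ edges. We call such a graph a \emph{$g$-mixer}.
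\end{lemma}

\begin{proof}
Include each edge independently with probability $\min\{1,C_0g/G\}$, for a large constant $C_0$. If this probability is $1$, then there are at most $a^2C_0gG$ edges, and any $P'$ and $Q'$ span at least $gG/10^4$ of them. Otherwise, a given pair $P',Q'$ spans at least $C_0gG/10^4$ edges in expectation. By Chernoff's bound, it spans less than half of this with probability at most $\exp(-C_0G/(8\cdot10^4))$. There are at most $4^{aG}$ pairs, so for large $C_0$ this happens for some pair with probability less than $1/2$. By Markov's inequality, there are at most $2a^2C_0gG$ edges with probability at least $1/2$.
\end{proof}

\begin{defn}[Lane]
A \emph{$g$-lane} consists of $2\ell$ rows of $G$ participants each. The odd rows are women and the even rows are men. The columns are split into blocks of $g$ columns, and within each block, every two consecutive rows are joined by a complete bipartite graph. Only the first and last rows have neighbors outside the lane. Each participant prefers the preceding row to the following row. For this purpose, outside neighbors of the first row count as preceding it, and outside neighbors of the last row count as following it.

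Given a matching and a lane $K$, let $\inval(K)$ be the fraction of the first row that is matched outside $K$, and let $\outval(K)$ be the fraction of the last row that is not matched within $K$.
\end{defn}

\begin{lemma}\label{lem:lane}
Every matching is blocked by at least $\frac12gG\bigl(\inval(K)-\outval(K)\bigr)^2$ edges of a $g$-lane $K$.
\end{lemma}

\begin{proof}
Fix a block, and let $y_j$ be the fraction of its $j$th row that is matched to the preceding row. For $j<2\ell$, a $1-y_j-y_{j+1}$ fraction of row $j$ is unmatched. Each of these participants forms a blocking pair with each member of row $j+1$ who is not matched to row $j$. This gives $g^2(1-y_j-y_{j+1})(1-y_{j+1})$ blocking pairs.

Let $z_j=y_j$ for odd $j$, and $z_j=1-y_j$ for even $j$. For odd $j$, we have $z_{j+1}\ge z_j$, and the above count is
\[
g^2(z_{j+1}-z_j)z_{j+1}\ge\tfrac12g^2\bigl(z_{j+1}^2-z_j^2\bigr).
\]
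For even $j$, we have $z_{j+1}\le z_j$, and the count is
\[
g^2(z_j-z_{j+1})(1-z_{j+1})\ge\tfrac12g^2\bigl((1-z_{j+1})^2-(1-z_j)^2\bigr).
\]
Summing over odd $j$ gives at least $\frac12g^2(z_{2\ell}^2-z_1^2)$, and summing over even $j$ gives at least $\frac12g^2((1-z_{2\ell})^2-(1-z_1)^2)$. One of these two is at least $\frac12g^2(z_{2\ell}-z_1)^2$. The averages of $z_1$ and $z_{2\ell}$ over the $G/g$ blocks are $\inval(K)$ and $\outval(K)$, so the lemma follows by convexity.
\end{proof}

\paragraph{The skeleton.}
Let $n_D=100D(a+b+1)^D$ and $n_d=50^{D-d}n_D$. For $0\le d\le D$, \emph{stage} $d$ consists of $n_d$ \emph{junctions}. Split stage $d-1$ into $50$ parts of size $n_d$, and join each part to stage $d$ by the $b$-regular multigraph of Theorem~\ref{thm:expander}. We call the resulting multigraph the \emph{skeleton}. Each junction outside stage $0$ has $a$ incoming edges, and each junction outside stage $D$ has $b$ outgoing edges.

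Let $S$ contain a fraction $q$ of stage $d-1$, and for a junction $J$ of stage $d$, let $f(J)$ be the fraction of its incoming edges that come from $S$. Since $2\sqrt{b-1}\le b/50$, the root mean square of $f-q$ over stage $d$ is at most $1/100$. (This holds for each of the $50$ parts with its own density, and hence for their average.) Chebyshev's inequality thus gives the following.
\begin{itemize}
\item[($*$)] If $q\ge0.74$, then $f(J)\ge0.7$ for at least a $0.9$ fraction of the junctions $J$ of stage $d$.
\end{itemize}

\paragraph{The markets.}
Each junction $J$ outside stage $D$ has a parameter $g_J$. We replace each outgoing edge of $J$ by a $g_J$-lane. For $J$ outside stage $0$, let $X_J$ be the $aG$ men in the last rows of its incoming lanes. For $J$ in stage $0$, let $X_J$ consist of $aG$ new men.

Each junction $J$ outside stage $D$ also has a \emph{buffer} of $aG/2$ new women. We join $X_J$ by $g_J$-mixers to this buffer and to the first row of each outgoing lane of $J$. The men of $X_J$ prefer the buffer to these first rows. We say that $J$ \emph{owns} the edges of these mixers and lanes. All preferences that we have not specified follow a fixed order of the participants.

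The parameters are determined by a vector $\theta$ of integers $0\le\theta_d\le\Theta_d:=n_{d-1}\log_2G$, for $1\le d\le D$. When $\theta_d=0$, all junctions of stage $d-1$ have parameter $1$. Each increment of $\theta_d$ doubles the parameter of the next junction of this stage, in a fixed cyclic order. Let $g_d$ be the smallest parameter in stage $d-1$, so that the largest is at most $2g_d$. We have $g_d=1$ if $\theta_d=0$, and $g_d=G$ if $\theta_d=\Theta_d$. Let $E_d$ be the set of edges owned by stage $d-1$. Then
\begin{equation}\label{eq:size}
|E_d|\le C_2\,\ell\,G\,n_dg_d .
\end{equation}

We denote this market by $I^+(\theta)$. The market $I^-(\theta)$ is obtained from it by deleting all edges at the men of $X_J$, for every $J$ in stage $0$. All these markets have the same participants, at most $\ell\cdot2^{C_3D}$ in number, and we give them the same identifiers.

Fix a matching in each of $I^+(\theta)$ and $I^-(\theta)$, and mark quantities that refer to them by superscripts $+$ and $-$. For a junction $J$ outside stage $0$, let $h^\pm(J)$ be the average of $\outval^\pm$ over its incoming lanes. We call $J$ \emph{good} if it is in stage $0$, or if $h^+(J)\ge0.55$ and $h^-(J)\le0.45$. Let $q_d$ be the fraction of good junctions in stage $d$.

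\begin{lemma}\label{lem:stage}
If $q_{d-1}\ge0.74$ and $q_d\le0.76$, then the two matchings together have at least $c_1Gn_dg_d$ blocking pairs in $E_d$.
\end{lemma}

\begin{proof}
Call a lane $K$ \emph{faulty} if it leaves a good junction, and $\outval^+(K)<0.9$ or $\outval^-(K)>0.1$. We first show that if a faulty lane $K$ leaves $J$, then $\Omega(g_JG)$ edges owned by $J$ block one of the two matchings.

Assume that $\outval^+(K)<0.9$, and consider $I^+(\theta)$. If $\inval^+(K)>0.99$, then Lemma~\ref{lem:lane} applies. Otherwise, at least $G/100$ women in the first row of $K$ are not matched to $X_J$, and they prefer every neighbor in $X_J$ to their current situation. At least $0.55aG$ men of $X_J$ are not matched within an incoming lane. The buffer and the outgoing lanes can absorb at most $aG/2+bG=0.52aG$ of them, so at least $G/100$ are unmatched. The mixer between $X_J$ and $K$ thus contains $g_JG/C_1$ blocking pairs.

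Assume now that $\outval^-(K)>0.1$, and consider $I^-(\theta)$. If $\inval^-(K)<0.01$, then Lemma~\ref{lem:lane} applies. Otherwise, $J$ is not in stage $0$, and at least $G/100$ men of $X_J$ are matched to the first row of $K$. As $h^-(J)\le0.45$, at least $0.05aG$ women of the buffer are unmatched, and these men prefer the buffer. The mixer between $X_J$ and the buffer thus contains $g_JG/C_1$ blocking pairs.

By ($*$) and since $q_d\le0.76$, at least $0.14n_d$ junctions of stage $d$ are not good even though at least a $0.7$ fraction of their incoming lanes leave good junctions. Each such junction has a faulty incoming lane, as otherwise $h^+\ge0.63$ and $h^-\le0.37$. Hence faulty lanes leave at least $0.14n_d/b$ distinct junctions of stage $d-1$. Distinct junctions own disjoint sets of edges, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps_0=\min\{1/2,\ c_1/(7C_2)\}$, $\ell=\lfloor\eps_0/\eps\rfloor$ and $D=\lfloor(\log_2n)/(2C_3)\rfloor$. We may assume that $n$ is large enough that $D\ge3$. Since $\ell\le\sqrt n$, our markets have at most $n$ participants, and we pad them with isolated ones. Assume for contradiction that a deterministic algorithm finds a $(1-\eps)$-stable matching in each of them within $r\le\ell D$ rounds. Define $q_d(\theta)$ with respect to its outputs on $I^+(\theta)$ and $I^-(\theta)$.

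If $J$ and $J'$ are at distance $s$ in the skeleton, then $X_J$ and $X_{J'}$ are at distance at least $2\ell s$ in each of our markets. This has two consequences. First, the men of the sets $X_J$ in stage $D$ cannot distinguish between $I^+(\theta)$ and $I^-(\theta)$, so $q_D(\theta)=0$. Second, changing the parameter of one junction $J$ affects $h^\pm$ only at junctions within distance $D$ of $J$ in the skeleton, of which there are at most $(a+b+1)^D$. Thus, changing one coordinate of $\theta$ by $1$ changes each $q_d$ by at most $1/(100D)$.

Extend each $q_d$ to the box $\prod_d[0,\Theta_d]$ by multilinear interpolation on each unit cube. Consider the continuous map that adds $3/4-q_d(\theta)$ to each coordinate $\theta_d$ and then truncates it to $[0,\Theta_d]$. By Brouwer's theorem, this map has a fixed point $\theta^*$. There, $q_d(\theta^*)\le3/4$ if $\theta^*_d>0$, and $q_d(\theta^*)\ge3/4$ if $\theta^*_d<\Theta_d$. Let $\theta$ be obtained by rounding each coordinate of $\theta^*$ down. This changes each $q_d$ by at most $1/100$, so
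\[
\theta_d>0\ \Longrightarrow\ q_d(\theta)\le0.76,
\qquad\qquad
\theta_d<\Theta_d\ \Longrightarrow\ q_d(\theta)\ge0.74.
\]

As $q_D(\theta)=0$, we have $\theta_D=\Theta_D$. Let $d^*$ be the least $d$ with $\theta_d=\Theta_d$. Recalling that $q_0=1$, we have $q_{d-1}(\theta)\ge0.74$ for every $d\le d^*$. Therefore, Lemma~\ref{lem:stage} applies to every $d\le d^*$ with $\theta_d>0$. Let $\Sigma$ be the sum of $n_dg_d$ over these values of $d$. The two outputs have at least $c_1G\Sigma$ blocking pairs in total, and $\Sigma\ge n_{d^*}G$.

The other stages are small. Those with $d<d^*$ and $\theta_d=0$ have $g_d=1$, and so contribute at most $50^Dn_{d^*}\le n_{d^*}G$ to $\sum_dn_dg_d$. Those with $d>d^*$ contribute at most $G\sum_{d>d^*}n_d\le n_{d^*}G$. By \eqref{eq:size}, each of the two markets thus has at most $3C_2\ell G\Sigma$ edges. As both outputs are $(1-\eps)$-stable, we obtain $c_1\le6C_2\ell\eps\le6C_2\eps_0$, contradicting the choice of $\eps_0$. Hence $r>\ell D=\Omega(\eps^{-1}\log n)$.
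\end{proof}

\subsection{Proof of the Theorem from Section~\ref{sec:select}}\label{app:select}

We first show how to choose a single bit. In the following lemma, a vertex $v$ pays $\delta(v)$ for joining a set $S$ and $-\delta(v)$ for staying out of it, and each edge between the two groups is paid for as well. If every vertex tossed a fair coin, then the vertices would pay $0$ on average. The lemma nearly achieves this total deterministically, the edge payments included.

\begin{lemma}\label{lem:cut}
Consider a graph with real vertex weights $\delta$ and nonnegative edge weights $\kappa$ of total $Z$, and let $\eta\in(0,1]$. In $O(\eta^{-1}\log n)$ rounds, one can find a set $S$ of vertices such that
\[
\delta(S)-\delta(V\setminus S)+\kappa(\partial S)\le4\eta Z.
\]
\end{lemma}

\begin{proof}
Let $F(X)=2\delta(X)+\kappa(\partial X)$, so that the left-hand side above is $F(S)-\delta(V)$. We have $F(\emptyset)=0$, and $F$ is submodular:
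\[
F(X\cup Y)+F(X\cap Y)\le F(X)+F(Y).
\]
Let $\rho$ be as in Lemma~\ref{lem:balls}. Each vertex $u$ finds a set $A_u$ that minimizes $F$ among the subsets of the ball $B_u$ of radius $\rho$ around $u$, and notifies the members of $A_u$. We output $S=\bigcup_uA_u$. This takes $O(\rho)$ rounds.

For every set $X$, we have $X\cap A_u\subseteq B_u$, and so $F(X\cap A_u)\ge F(A_u)$. By submodularity,
\begin{equation}\label{eq:up}
F(X\cup A_u)\le F(X).
\end{equation}
If $X\subseteq B_u$, then $F(X\cup A_u)\ge F(A_u)$, and so similarly
\begin{equation}\label{eq:down}
F(X\cap A_u)\le F(X).
\end{equation}

Let $\mathcal C$ be the partition given by Part~2 of Lemma~\ref{lem:balls}, and for each $C\in\mathcal C$ choose $u(C)$ with $C\subseteq B_{u(C)}$. Let $T$ be the union of the sets $C\cap A_{u(C)}$ over all $C\in\mathcal C$ with $F(C)<0$. These sets are disjoint, so submodularity and \eqref{eq:down} give $F(T)\le\sum_C\min\{0,F(C)\}$. As $T\subseteq S$, adding the sets $A_u$ to $T$ one at a time yields $S$, and by \eqref{eq:up} none of these additions increases $F$. Using $\min\{0,2y\}\le y$, we conclude that
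\[
F(S)\le\sum_{C\in\mathcal C}\min\{0,F(C)\}\le\sum_{C\in\mathcal C}\bigl(\delta(C)+\kappa(\partial C)\bigr)\le\delta(V)+4\eta Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
We assign a label $\lambda(v)\in\{1,\ldots,R\}$ to each participant. The output $\mu$ consists of the edges $e$ such that, for some $t$, both endpoints of $e$ have the label $t$ and $e\in\mu_t$. This is a matching. Let $\beta_v(t)$ be half the number of edges at $v$ that block $\mu_t$, and for an edge $e$ at $v$ let
\[
\alpha_{v,e}(t)=1+\deg(v)\cdot\mathbf 1[e\in\mu_t].
\]
We note that $\sum_{e\ni v}\alpha_{v,e}(t)\le2\deg(v)$ for every $t$. Call an edge \emph{severed} if its endpoints have different labels. We claim that
\begin{equation}\label{eq:glue}
\bp(\mu)\le\sum_v\Bigl(\beta_v(\lambda(v))+\sum_{e\ni v\text{ severed}}\alpha_{v,e}(\lambda(v))\Bigr).
\end{equation}
Indeed, each severed edge is counted by the first term of $\alpha$. Consider an edge that blocks $\mu$ and whose endpoints both have the label $t$. If neither endpoint has lost its $\mu_t$-partner, then the edge blocks $\mu_t$ and is counted by $\beta$. Otherwise, the $\mu_t$-edge of an endpoint $v$ is severed, and the second term of $\alpha$ counts all edges at $v$.

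The labels are chosen in $L$ phases. Each participant $v$ holds an interval $I_v$ of labels, initially $\{1,\ldots,R\}$, and in each phase replaces it by its lower or upper half. We consider an edge severed from the moment its endpoints hold different (and hence disjoint) intervals. Define
\[
c_v(t)=\beta_v(t)+\sum_{e\ni v\text{ severed}}\alpha_{v,e}(t),
\qquad\qquad
\Phi=\sum_v\avg_{t\in I_v}c_v(t).
\]
Initially $\Phi=\frac1R\sum_t\bp(\mu_t)$, and by \eqref{eq:glue}, at the end $\Phi\ge\bp(\mu)$. It thus suffices to ensure that each phase increases $\Phi$ by at most $\eps|E|/L$.

At the start of a phase, let $\delta(v)$ be the average of $c_v$ over the upper half of $I_v$, minus its average over $I_v$. The corresponding difference for the lower half is then $-\delta(v)$. For each unsevered edge $e=(u,v)$, where $I_u=I_v$, let
\[
\kappa(e)=2\avg_{t\in I_v}\bigl(\alpha_{u,e}(t)+\alpha_{v,e}(t)\bigr).
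\]
These weights sum to at most $2\sum_v2\deg(v)=8|E|$. The average of a nonnegative function over half of an interval is at most twice its average over the whole interval. Therefore, severing $e$ in this phase adds at most $\kappa(e)$ to $\Phi$. If $S$ is the set of participants who take the upper half, then $\Phi$ thus increases by at most $\delta(S)-\delta(V\setminus S)+\kappa(\partial S)$, where $\partial S$ is taken in the graph of unsevered edges.

We choose $S$ by applying Lemma~\ref{lem:cut} to this graph with $\eta=\eps/(32L)$. The increase is at most $32\eta|E|=\eps|E|/L$, as required. Each of the $L$ phases takes $O(\eps^{-1}L\log n)$ rounds.
\end{proof}

\end{document}
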